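\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\title{\bf The dimension of essentially normal quotient modules over the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero variety of an arbitrary submodule of the Hardy or a weighted Bergman module over $\D^d$ whose quotient is essentially normal. If the commutators belong to some Schatten class, or merely to the Macaev ideal $\mathcal L^{(\infty,1)}$, the variety has dimension at most one. Compactness alone gives the bound $d/2$, but no bound independent of $d$: for every $n$ we construct a quotient module whose variety is biholomorphic to the $n$-ball and whose commutators have singular values $O(1/\log k)$. As an application, the generator of the odd K-homology of $S^{2n-1}$ is obtained from a quotient Hardy module over a polydisc.
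\end{abstract}

\noindent{\bf Key Words:} essential normality, polydisc, non-algebraic quotient module, Macaev ideal, holomorphic embedding, K-homology.

\section{Introduction}

The zero variety of a family $\M$ of holomorphic functions on the polydisc is
$$Z(\M)=\{z\in\D^d: f(z)=0\text{ for all }f\in\M\}.$$
This paper concerns the restriction that essential normality places on the dimension of $Z(\M)$.

For $\alpha\ge-1$, let $\mathcal A_\alpha(\D^d)$ be the Hilbert space with reproducing kernel $\prod_j(1-\bar\lambda_jz_j)^{-\alpha-2}$. It is the Hardy space $H^2(\D^d)$ when $\alpha=-1$, and a weighted Bergman space otherwise. A submodule is a closed subspace $\M$ invariant under the coordinate multipliers. Their compressions to the quotient module $\N=\M^\perp$ are denoted by $S_1,\dots,S_d$. The quotient is essentially normal if all $[S_i^*,S_j]$ are compact, and $p$-essentially normal if they lie in the Schatten $p$-class.

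On the ball, Arveson \cite{Ar} conjectured that homogeneous varieties of every dimension give $p$-essentially normal modules. Proofs appear in the recent preprints \cite{BD,DFT}. On the polydisc, the examples found since the work of Douglas and Misra \cite{DM} and Clark \cite{Cl} are attached to curves, above all to the distinguished varieties of Agler and McCarthy \cite{AM}, which leave the bidisk through the torus. Guo, Wang and Zhao \cite{GWZ} characterized distinguished varieties by the essential normality of quotient weighted Bergman modules. Guo, Wang and Zhu \cite{GWZhu} then classified the essentially normal polynomial quotients of $H^2(\D^2)$. In any number of variables there is the following obstruction.

\begin{thm}[Wang and Zhao \cite{WZ}]\label{WZ}
If $I$ is a homogeneous polynomial ideal and $H^2(\D^d)\ominus\overline I$ is essentially normal, then $\dim Z(I)\le1$.
\end{thm}

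Wang and Zhao suggested that the homogeneity of $I$ is unnecessary. We take up the question for arbitrary closed submodules. Das, Gorai and Sarkar \cite{DGS} showed that the quotient by a nonconstant inner function is never essentially normal when $d\ge3$. Wang, Zhao and Zhu \cite{WZZ} found non-algebraic essentially normal quotients attached to distinguished curves. To our knowledge, neither a general bound on the dimension nor an example of dimension greater than one was known.

The answer depends on the rate of decay of the commutators. Write $s_1(T)\ge s_2(T)\ge\cdots$ for the singular values of a compact operator. The Macaev ideal
$$\mathcal L^{(\infty,1)}=\Big\{T:\sum_{k\ge1}s_k(T)/k<\infty\Big\}$$
contains every Schatten class, and hence the ideal $\mathcal L^{(1,\infty)}$ used in \cite{GWZ,WZZ}. The next two theorems are our main results.

\begin{thm}\label{A}
Let $d\ge2$ and $\alpha\ge-1$, and let $\M$ be any submodule of $\mathcal A_\alpha(\D^d)$.
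\begin{enumerate}
\item[(1)] If $[S_j^*,S_j]\in\mathcal L^{(\infty,1)}$ for all $j$, then $\dim Z(\M)\le1$. In particular, this holds if $\M^\perp$ is $p$-essentially normal for some $p<\infty$.
\item[(2)] If $\M^\perp$ is essentially normal, then $\dim Z(\M)\le d/2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
For every $n\ge1$ there are $d$ and a closed complex submanifold $V\subset\D^d$, which is a graph over the unit ball of $\mathbb C^n$, with the following property. For every $\alpha\ge-1$, the submodule $\M=\{f\in\mathcal A_\alpha(\D^d):f|_V=0\}$ satisfies $Z(\M)=V$, and $\M^\perp$ is essentially normal with
$$s_k([S_i^*,S_j])=O(1/\log k),\qquad 1\le i,j\le d.$$
\end{thm}

Thus the decay $O((\log k)^{-a})$ forces $\dim Z(\M)\le 1$ in every polydisc if and only if $a>1$. For $d\le3$, compactness already suffices. We do not determine the least $d$ in Theorem \ref{B}. It is at least $2n$, and our construction gives a much larger value.

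By the theory of Brown, Douglas and Fillmore \cite{BDF}, an essentially normal quotient defines an extension
\begin{equation}\label{ext}
0\to\mathcal K\to C^*(\mathrm{Id},S_1,\dots,S_d)+\mathcal K\to C(\sigma_e(\N))\to0
\end{equation}
over its joint essential spectrum, and so a class $e_\N\in K_1(\sigma_e(\N))$. For a distinguished variety this spectrum is a one-dimensional complex. For the modules of Theorem \ref{B}, we show that the first $n$ coordinates map $e_\N$ to a generator of $K_1(S^{2n-1})$.

In Section 2 we prove Theorem \ref{A} by estimating Green measures on curves in $Z(\M)$. In Section 3 we construct slowly oscillating maps from the ball to a polydisc, and in Section 4 we make them bi-Lipschitz for the invariant metrics. Section 5 contains the commutator estimates. Section 6 completes the proof of Theorem \ref{B} and treats K-homology.

\section{Curves in the zero variety}

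Let $\rho$ be the Poincar\'e distance, normalized by $\tanh\rho(0,z)=|z|$. For $a,z\in\D^d$ put
$$D(a,z)=D_a(z)=\sum_j\log\frac{|1-\bar a_jz_j|^2}{(1-|a_j|^2)(1-|z_j|^2)}=\sum_j2\log\cosh\rho(a_j,z_j).$$
The normalized kernels satisfy $|\langle k_a,k_z\rangle|^2=e^{-(\alpha+2)D(a,z)}$. With $\omega=i\sum_j(1-|z_j|^2)^{-2}dz_j\wedge d\bar z_j$ we have
\begin{equation}\label{grad}
i\partial\bar\partial D_a=\omega,\qquad i\partial D_a\wedge\bar\partial D_a\le d\cdot\omega.
\end{equation}
By M\"obius invariance it suffices to check this at $a=0$. The use of such a gradient bound goes back to Donnelly and Fefferman \cite{DF}.

Fix a submodule $\M$. Set $T=|\sum_j[S_j^*,S_j]|$ and $\widetilde T(\lambda)=\langle Tk_\lambda,k_\lambda\rangle$ for $\lambda\in Z(\M)$. If $T$ is compact, then $\widetilde T(\lambda)\to0$ as $\lambda\to\partial\D^d$. The first lemma is an infinitesimal form of the kernel tests in \cite{GWZ,WZ}.

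\begin{lem}\label{test}
On every holomorphic curve in $Z(\M)$ we have $i\partial\bar\partial|z|^2\le(\alpha+2)\widetilde T\,\omega$.
\end{lem}
\begin{proof}
Let $v$ be the velocity of the curve at $\lambda$, and put $h_j=(S_j-\lambda_j)k_\lambda$. Since $S_j^*k_\lambda=\bar\lambda_jk_\lambda$, we have $\|h_j\|^2=\langle[S_j^*,S_j]k_\lambda,k_\lambda\rangle$. The function $h_j$ agrees with $(z_j-\lambda_j)k_\lambda$ on $Z(\M)$. Hence $h_j(\lambda)=0$ and $\partial_vh_j(\lambda)=v_jk_\lambda(\lambda)$. On the functions vanishing at $\lambda$, the functional $h\mapsto\partial_vh(\lambda)$ has squared norm
$$(\alpha+2)\,k_\lambda(\lambda)^2\sum_l|v_l|^2(1-|\lambda_l|^2)^{-2}.$$
Apply this to $h_j$ and sum over $j$.
\end{proof}

\begin{prop}\label{exit}
Suppose that $T\in\mathcal L^{(\infty,1)}$, and let $\ep>0$. If $\lambda$ is sufficiently close to $\partial\D^d$, then every closed irreducible analytic curve $Y\subset Z(\M)$ through $\lambda$ has a limit point on $\partial\D^d$ within Euclidean distance $\ep$ of $\lambda$.
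\end{prop}
\begin{proof}
We work on the normalization of $Y$. Choose a point $o$ over $\lambda$ and a smoothly bounded relatively compact domain $\Omega\ni o$. Let $G$ and $\nu$ be its Green function and harmonic measure at $o$, and put $\mu=\pi^{-1}G\omega$. Green's formula and Lemma \ref{test} give
\begin{equation}\label{var}
\int_{\partial\Omega}|z-\lambda|^2\,d\nu\le(\alpha+2)\int_\Omega\widetilde T\,d\mu.
\end{equation}
We show that the right side tends to zero as $\lambda\to\partial\D^d$, uniformly in $Y$ and $\Omega$.

Put $\kappa=1/(2d)$. Let $\psi$ be a smooth bounded increasing function on $[0,\infty)$ with $|\psi''|\le\kappa\psi'$. By (\ref{grad}), $i\partial\bar\partial\psi(D_a)\ge\frac12\psi'(D_a)\omega$, and so
$$\int_\Omega\psi'(D_a)\,d\mu\le2\big(\sup\psi-\psi(D_a(\lambda))\big).$$
Write $E_l=\Omega\cap\{l\le D_\lambda<l+1\}$. The choices $\psi'(x)=1/\cosh(\kappa(x-l))$ and $\psi'(x)=e^{-\kappa x}$ yield
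$$\mu(E_l)\le C,\qquad\int_\Omega e^{-\kappa D_a}\,d\mu\le Ce^{-\kappa D(a,\lambda)},$$
where $C$ depends only on $d$. The positive operator $Q_l=\int_{E_l}k_z\otimes k_z\,d\mu(z)$ therefore satisfies
$$\tr Q_l\le C,\qquad\|Q_l\|^2\le\tr Q_l^2\le\iint_{E_l\times E_l}e^{-D(a,z)}\,d\mu(z)\,d\mu(a)\le C^2e^{-\kappa l}.$$
Splitting off the first $k(l)=\lceil e^{\kappa l/4}\rceil$ eigenvalues of $T$, we get
$$\int_{E_l}\widetilde T\,d\mu=\tr(TQ_l)\le2C\|T\|e^{-\kappa l/4}+Cs_{k(l)}(T).$$
This bound is summable in $l$ because $T\in\mathcal L^{(\infty,1)}$. For fixed $l$ the integral is also at most $C\sup_{E_l}\widetilde T$, which tends to zero uniformly as $\lambda\to\partial\D^d$. Dominated convergence proves the assertion.

For $\lambda$ near $\partial\D^d$, (\ref{var}) now shows that every $\partial\Omega$ contains a point with $|z-\lambda|\le\ep$. Let $\Omega$ exhaust the normalization, which maps properly to $\D^d$, and take a limit of these points.
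\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Suppose that $V$ is a component of $Z(\M)$ of dimension at least two. Choose $\zeta\in\overline V\cap\partial\D^d$ with the fewest unimodular coordinates. We may assume that $|\zeta_1|=1$. Let $\lambda\in V$ be close to $\zeta$. The set $V\cap\{z_1=\lambda_1\}$ has positive dimension at $\lambda$. Cutting it by further hyperplanes if necessary, we find in it a closed irreducible curve through $\lambda$.

By Proposition \ref{exit}, there is $\zeta'\in\overline V\cap\partial\D^d$, as close to $\zeta$ as we wish, with $\zeta_1'=\lambda_1\in\D$. The coordinates that lie in $\D$ at $\zeta$ still do so at $\zeta'$. Thus $\zeta'$ has fewer unimodular coordinates than $\zeta$, a contradiction.

(2) Suppose that a component $V$ has dimension $n>d/2$. In particular $n\ge2$. Every $\zeta\in\overline V\cap\partial\D^d$ has at least $n$ unimodular coordinates. Otherwise, at regular points tending to $\zeta$, there would be nonzero tangent vectors with $v_j=0$ whenever $|\zeta_j|=1$. Their Euclidean lengths and $\omega$-lengths would be comparable, contrary to Lemma \ref{test}.

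Since $d-n<n$, the projection of $V$ onto the first $n$ coordinates is proper. It is therefore a finite branched covering of $\D^n$. For $a\in\D^{n-1}$, choose an irreducible curve $Y_a\subset V$ lying over $\D\times\{a\}$. The proper maps $z_1:Y_a\to\D$ have bounded degrees. Fix a real function $\chi=\chi(z_1)\in C_c^\infty(\D)$ that is not identically zero. Integration by parts, (\ref{grad}) and the Cauchy--Schwarz inequality give
$$\int_{Y_a}\chi^2\omega\le4d\int_{Y_a}i\partial\chi\wedge\bar\partial\chi\le C.$$
By Lemma \ref{test}, $\int_{Y_a}\chi^2\,i\,dz_1\wedge d\bar z_1\to0$ as $a\to\partial\D^{n-1}$. This is impossible, since $z_1$ maps $Y_a$ onto $\D$.
\end{proof}

A nonempty variety defined by $r$ functions has dimension at least $d-r$. We obtain the following consequence.

\begin{cor}
Let $d\ge2$, and suppose that $\M$ has $r$ generators and $Z(\M)\ne\emptyset$. If $\M^\perp$ is essentially normal, then $r\ge d/2$. If it is $p$-essentially normal for some $p<\infty$, then $r\ge d-1$.
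\end{cor}

\section{Slowly oscillating maps of the ball}

Let $\B$ be the unit ball of $\mathbb C^n$ and $\Sp$ its boundary. Let $\beta$ be the invariant distance on $\B$ with $\tanh\beta(0,z)=|z|$. This section and the next prove the following result.

\begin{thm}\label{emb}
There are a holomorphic map $F=(f_j):\B\to\D^{d_0}$ and constants $c,C>0$ such that
\begin{align}
\max_j\rho(f_j(z),f_j(w))&\ge c\,\beta(z,w)&&\text{for all }z,w\in\B,\label{lip}\\
|F(z)-F(w)|&\le C(1+\beta(0,z))^{-1/2}&&\text{if }\beta(z,w)\le1.\label{osc}
\end{align}
\end{thm}

L{\o}w \cite{Lo} embedded the ball properly in a polydisc, and we also proceed by adding sums of peak functions. Slowly oscillating inner functions on the ball were constructed by Doubtsov \cite{Do}. Here the difficulty is to obtain (\ref{lip}) and (\ref{osc}) together. A coordinate may move at unit hyperbolic speed only where it is close to the circle, and for $n\ge2$ no single coordinate is proper. We use a concave potential to decide, at each place and scale, which coordinates move quickly.

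We work in the right half-plane $\mathbb H$, and transfer $\rho$ and $D$ to it by the Cayley transform. Unless stated otherwise, $c$ and $C$ depend only on $n$.

The function $\delta(z,w)=|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline\B$, and its balls of radius $r\le1$ in $\Sp$ have measure comparable to $r^{2n}$ \cite[Section 5.1]{Ru}. Let $q$ be large and put $r_k=q^{-k}$. Let $\mathcal Z_k$ be a maximal $r_k$-separated subset of $(\Sp,\delta)$.

For $\zeta\in\mathcal Z_k$ and $r=r_k$, choose an orthonormal basis $\zeta,e_2,\dots,e_n$ and define
$$t_1=\frac{1-\langle z,\zeta\rangle}{r^2},\qquad t_i=\frac{\langle z,e_i\rangle}{r}\quad(2\le i\le n),$$
$$\phi_{\zeta,*}=\phi_{\zeta,0}=e^{-\sqrt{1+t_1}},\qquad\phi_{\zeta,i}=t_i\phi_{\zeta,0}\quad(1\le i\le n).$$
For $z\in\overline\B$, $x\in\Sp$ and $R\ge0$ we have
\begin{gather}
|\phi_{\zeta,i}(z)|\le Ce^{-\delta(z,\zeta)/2r},\qquad|\phi_{\zeta,0}(z)|\ge e^{-1-\delta(z,\zeta)/r},\label{p1}\\
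|\phi_{\zeta,i}(z)-\phi_{\zeta,i}(x)|\le C\frac{\delta(z,x)}re^{-\delta(x,\zeta)/2r}\quad\text{if }\delta(z,x)\le r,\label{p2}\\
\sum_{\zeta\in\mathcal Z_k,\ \delta(z,\zeta)\ge Rr}e^{-\delta(z,\zeta)/3r}\le Ce^{-R/4}.\label{p3}
\end{gather}
Indeed, $\re\sqrt{1+t_1}\ge\delta(z,\zeta)/(\sqrt2r)$, and $|t_i|\le\sqrt2\delta(z,\zeta)/r$ for $i\ge2$. This gives (\ref{p1}). For (\ref{p2}), differentiate along the segment from $x$ to $z$, using $|z-x|\le\sqrt2\delta(z,x)$ and $|\langle z-x,\zeta\rangle|\le\delta(z,x)^2+2\delta(z,x)\delta(x,\zeta)$. Estimate (\ref{p3}) follows by counting centers.

Fix a large $\Lambda$ and a small $\theta>0$, both depending only on $n$. They are specified in the proof of Lemma \ref{step}. Choose an integer $m$ such that, for all $k$ and $\zeta\in\mathcal Z_k$,
\begin{equation}\label{m}
m>2\,\#\{\zeta'\in\mathcal Z_k:\delta(\zeta,\zeta')\le(\Lambda+1)r_k\}.
\end{equation}
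For $W\in(0,\infty)^{2m}$ and $0<\eta\le1$, let $I$ range over the $m$-element subsets of $\{1,\dots,2m\}$ and set
$$W_I=\prod_{j\in I}W_j^{1/2m},\qquad\Psi=\sum_IW_I,\qquad p_j=\frac1{2m}\sum_{I\ni j}W_I,\qquad b_j=\min\{1,\eta(1+W_j^{-1})\}.$$
Let $g$ be the $m$-th largest of the numbers $p_jb_j^2$, and define the speeds
$$v_j=\min\{b_j,\sqrt{g/p_j}\}.$$

\begin{lem}\label{speed}
These quantities have the following properties.
\begin{enumerate}
\item[(a)] $p_jv_j^2\le g$ for all $j$, with equality for at least $m$ indices.
\item[(b)] $g\ge c\eta^2\Psi$, and $v_jW_j\le\eta(1+W_j)$.
\item[(c)] If $\Psi\le\sqrt\eta$, then $v_j=1$ for at least two indices.
\item[(d)] The logarithms of $p_j$, $g$ and $v_j$ are $5$-Lipschitz functions of $(\log W,\log\eta)$ in the maximum norm.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (d) and the second inequality in (b) follow from the definitions. The $m$ indices occurring in a largest $W_I$ have $p_j\ge c\Psi$ and $b_j\ge\eta$, which proves the rest of (b). If $\Psi\le\sqrt\eta$, at most $m-1$ of the $W_j$ exceed $\eta$, so at most $m-1$ indices have $b_j<1$. Also, at most $m-1$ indices have $v_j<b_j$. This proves (c).
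\end{proof}

Put $\eta_k=(1+k/k_0)^{-1/2}$, where $k_0\ge1$ will be large.

\begin{defi}
Let $u:\overline\B\to\mathbb H^{2m}$ be holomorphic near $\overline\B$. Evaluate the quantities above at $W=\re u$ and $\eta=\eta_k$. We call $u$ $k$-admissible if, for all $j$, $x\in\Sp$ and $z\in\overline\B$, with $\sigma=\delta(z,x)/r_k$,
\begin{align}
|\log W_j(z)-\log W_j(x)|&\le\sigma,\label{a1}\\
|u_j(z)-u_j(x)|&\le\sigma e^\sigma v_j(x)W_j(x),\label{a2}\\
\Psi(x)&\le\sqrt{\eta_k}.\label{a3}
\end{align}
\end{defi}

A constant map with small positive entries is $0$-admissible. Suppose that $u$ is $(k-1)$-admissible. For $\zeta\in\mathcal Z_k$ and $i\in\{*,0,\dots,n\}$, we choose vectors $\gamma_{\zeta,i}\in\mathbb C^{2m}$ satisfying
\begin{equation}\label{bal}
\sum_jp_j(\zeta)v_j(\zeta)\gamma_{\zeta,i,j}=0
\end{equation}
and the following two conditions.
\begin{itemize}
\item The real and imaginary parts of $\gamma_{\zeta,*}$ are orthonormal and are supported where $p_jv_j^2=g$ at $\zeta$. They are orthogonal to the real and imaginary parts of $\gamma_{\zeta',*}$ for every other center with $\delta(\zeta,\zeta')\le(\Lambda+1)r_k$.
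\item For $0\le i\le n$, the vector $\gamma_{\zeta,i}$ has maximum norm $\theta$ and is supported on two indices with $v_j(\zeta)=1$.
\end{itemize}
The first choice can be made one center at a time, by (\ref{m}) and Lemma \ref{speed}(a). The second is possible by Lemma \ref{speed}(c). The vectors of the first kind will lower $\Psi$, and those of the second kind will separate points. Given numbers $\xi_{\zeta,i}$ of modulus one, define
\begin{equation}\label{h}
h_j=\sum_{\zeta,i}\xi_{\zeta,i}h_{\zeta,i,j},\qquad h_{\zeta,i,j}=\ep\,\gamma_{\zeta,i,j}\,v_j(\zeta)W_j(\zeta)\,\phi_{\zeta,i}.
\end{equation}

\begin{lem}\label{step}
If $\ep$ is small, and $q$ and $k_0$ are large depending on $\ep$, then $u+h$ is $k$-admissible for every choice of the $\xi_{\zeta,i}$. Moreover,
\begin{equation}\label{size}
\begin{aligned}
|h_{\zeta,i,j}(z)|&\le C\ep\,e^{-\delta(z,\zeta)/3r_k}\,v_j(z)W_j(z),\\
|h_j(z)|&\le C\ep\,e^{-\sqrt{1-|z|}/4r_k}\,v_j(z)W_j(z).
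\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Write $r=r_k$. By (\ref{a1}) and Lemma \ref{speed}(d), the values of each of $W_j,p_j,g,v_j$ at $z$ and at $x\in\Sp$ differ by a factor of at most $e^{5\delta(z,x)/qr}$. For large $q$, (\ref{size}) follows from (\ref{p1}), (\ref{p3}) and $\delta(z,\zeta)\ge\sqrt{1-|z|}$.

Put $y_j=\re h_j/W_j$, so that $|y_j|\le C\ep\le\frac12$. Let $\sigma=\delta(z,x)/r$. Using (\ref{p2}) for $\sigma\le1$ and (\ref{size}) for $\sigma\ge1$, we obtain
$$|y_j(z)-y_j(x)|\le C\ep\sigma,\qquad|h_j(z)-h_j(x)|\le C\ep\sigma e^\sigma v_j(x)W_j(x).$$
The bounds (\ref{a1}) and (\ref{a2}) for $u$ hold with $\sigma/q$ in place of $\sigma$. Passing from $(u,\eta_{k-1})$ to $(u+h,\eta_k)$ changes $v_jW_j$ by a bounded factor. Hence $u+h$ satisfies (\ref{a1}) and (\ref{a2}) once $\ep+1/q$ is small.

It remains to prove (\ref{a3}) at a point $x\in\Sp$. The arithmetic--geometric mean inequality and the bound $\sqrt{1+y}\le1+y/2-y^2/16$ for $|y|\le\frac12$ give
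\begin{equation}\label{conc}
\Psi_{u+h}\le\Psi_u+\sum_jp_jy_j-\frac18\sum_jp_jy_j^2.
\end{equation}
By (\ref{bal}), the linear term equals
$$\ep\re\sum_{\zeta,i}\xi_{\zeta,i}\phi_{\zeta,i}(x)\sum_j\gamma_{\zeta,i,j}v_j(\zeta)\Big(\frac{W_j(\zeta)}{W_j(x)}p_j(x)-p_j(\zeta)\Big).$$
Fix $\zeta$, and put $s=\delta(x,\zeta)/qr$ and $\ell_j=\log(W_j(x)/W_j(\zeta))$. Admissibility gives both $|\ell_j|\le s$ and $|\ell_j|\le se^{2s}v_j(\zeta)$. The expression in parentheses is
$$\frac1{2m}\sum_{I\ni j}W_I(\zeta)\Big[\exp\Big(\frac1{2m}\sum_{l\in I}\ell_l-\ell_j\Big)-1\Big].$$
The inner sum over $j$ is therefore bounded by
$$Cse^{4s}\sum_IW_I(\zeta)\Big(\sum_{j\in I}v_j(\zeta)\Big)^2\le Cse^{4s}g(\zeta)\le Cse^{9s}g(x).$$
Summing over the centers gives $|\sum_jp_jy_j|\le C\ep g(x)/q$.

For the quadratic term, consider the vector $Y=(\sqrt{p_j/g}\,y_j)_j$ at $x$. In the contribution of each center $\zeta$, replace the factor $\sqrt{p_j/g}/W_j$ by its value at $\zeta$. This costs $C\ep/q$ in total. By Lemma \ref{speed}(a) and the support conditions,
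$$Y=\ep\re\sum_\zeta\xi_{\zeta,*}\phi_{\zeta,0}(x)\gamma_{\zeta,*}+E,\qquad|E|\le C_0\ep\theta+C\ep/q,$$
where $C_0$ is independent of $\Lambda,\theta,m$.

Choose $\zeta_0$ with $\delta(x,\zeta_0)\le r$, and project $Y$ onto the plane spanned by the real and imaginary parts of $\gamma_{\zeta_0,*}$. The term $\zeta_0$ has length at least $\ep e^{-2}$. The other centers within distance $\Lambda r$ of $x$ contribute zero. The remaining centers contribute at most $C_0\ep e^{-\Lambda/4}$, after enlarging $C_0$. We fix $\Lambda$ and $\theta$ so that $C_0(\theta+e^{-\Lambda/4})\le e^{-2}/4$. Then $|Y|\ge\ep e^{-2}/2$ for large $q$.

If $q\ep$ is large, (\ref{conc}) and Lemma \ref{speed}(b) now give $\Psi_{u+h}\le(1-c\ep^2\eta_{k-1}^2)\Psi_u$. On the other hand,
$$\sqrt{\eta_k/\eta_{k-1}}=(1+\eta_{k-1}^2/k_0)^{-1/4}\ge1-\eta_{k-1}^2/(4k_0).$$
So (\ref{a3}) holds when $k_0\ep^2$ is large.
\end{proof}

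\begin{cor}\label{slow}
Let $u^{(0)}$ be a $0$-admissible constant, and obtain $u^{(k)}$ from $u^{(k-1)}$ by adding (\ref{h}), with arbitrary phases. Then $u^{(k)}$ converges locally uniformly to a map $u^{(\infty)}:\B\to\mathbb H^{2m}$. Its Cayley transform satisfies (\ref{osc}), with a constant depending also on $q$ and $k_0$.
\end{cor}
\begin{proof}
By (\ref{size}), the hyperbolic distances between successive maps are summable, uniformly on compact sets. Put $f_j^{(k)}=(u_j^{(k)}-1)/(u_j^{(k)}+1)$. Lemma \ref{speed}(b) and (\ref{size}) give
$$|f_j^{(l)}(w)-f_j^{(l-1)}(w)|\le C\eta_{l-1}e^{-\sqrt{1-|w|}/4r_l}.$$
Suppose that $r_k^2\le1-|z|\le r_{k-1}^2$ and $\beta(z,w)\le1$, and write $z=|z|x$ with $x\in\Sp$. Then $1-|w|\ge cr_k^2$ and $\delta(w,x)\le Cr_{k-1}$. Summing over $l\ge k$, and using (\ref{a2}) with Lemma \ref{speed}(b), we get
$$|f_j^{(\infty)}(w)-f_j^{(k-1)}(x)|\le C\eta_{k-1}.$$
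This applies also to $w=z$. Since $1+\beta(0,z)\le Ck\log q$, the result follows.
\end{proof}

\section{Separation of points}

We run $N$ copies of the construction and choose the phases so that (\ref{lip}) holds. At each step a given pair of points moves apart with high probability, but the number of pairs is unbounded. The following lemma makes the set of exceptional pairs small in operator norm. It is related to the Lov\'asz local lemma, and the thresholds in its proof are modeled on those of Beck \cite{Be}.

\begin{lem}\label{select}
Let $(\xi_v)$ be a finite family of independent random variables with finite ranges. To each $a$ in a finite index set assign a set $U_a$ of at most $L$ variables, and suppose that each variable belongs to at most $L$ of these sets. Let $B_{ab}=B_{ba}$ be events determined by $U_a\cup U_b$, each of probability at most $p\in(0,1)$. For every symmetric matrix $X$ with nonnegative entries, there is an outcome such that
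$$\big\|(X_{ab}1_{B_{ab}})\big\|\le C_L\,p^{1/(4L+2)}\|X\|.$$
\end{lem}
\begin{proof}
Assume that $\|X\|=1$. Constants in this proof depend only on $L$. Put $J_{ab}=1$ if $U_a\cap U_b\ne\emptyset$ and $J_{ab}=0$ otherwise, so that $\|J\|\le L^2$. The positive vector
$$\pi=\sum_{l\ge0}(2+2L^2)^{-l}(X+J)^l\mathbf 1$$
satisfies $(X+J)\pi\le C\pi$. In particular, $\pi_a$ and $\pi_b$ are comparable when $U_a$ meets $U_b$.

Put $\kappa=p^{1/(2L+1)}$. Call $I\subset U_a\cup U_b$ dangerous for $(a,b)$ if $\mathbb P(B_{ab}\mid\xi_I)>\kappa^{2L+1-|I|}$. The empty set is not dangerous, while $U_a\cup U_b$ is dangerous when $B_{ab}$ occurs. Let $G_{ab,I}$ be the indicator that $I$ is a minimal dangerous set. It depends only on $\xi_I$.

If $v\in I$ and all other variables are fixed, the mean of $G_{ab,I}$ over $\xi_v$ is at most $\kappa$. Indeed, it vanishes if $I\setminus\{v\}$ is dangerous, and otherwise Markov's inequality applies.

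Choose an outcome that minimizes $\sum_{a,b,I}\pi_a\pi_bX_{ab}G_{ab,I}$. Let $E_v$ be the part of this sum with $v\in I$. The remaining part does not depend on $\xi_v$, so $E_v$ is at most its mean over $\xi_v$. Hence $E_v\le C\kappa\pi_a^2$ whenever $v\in U_a$.

Put $Y_{ab}=X_{ab}$ if some minimal dangerous set for $(a,b)$ meets $U_a$, and $Y_{ab}=0$ otherwise. Then $\pi_a(Y\pi)_a\le\sum_{v\in U_a}E_v\le C\kappa\pi_a^2$, and $Y^t\pi\le X\pi\le C\pi$. The Schur test gives $\|Y\|\le C\sqrt\kappa$. Finally, $X_{ab}1_{B_{ab}}\le Y_{ab}+Y_{ba}$.
\end{proof}

Write $A_k=\{r_k^2\le1-|z|<r_{k-1}^2\}$ for $k\ge1$, with the origin added to $A_1$. For $z\in A_k$ put $\tau(z)=\sqrt{1-|z|}/r_k\in[1,q]$. Let $\beta_1=\min\{1,\beta\}$.

\begin{lem}\label{random}
Let $u$ be $(k-1)$-admissible and let $\tilde u=u+h$, where the phases are independent and uniform on the fourth roots of unity. For small $\ep$ there are $c_1,c_2>0$ independent of $q$, and $R_1>0$ depending on $q$, with the following properties. None of these constants depends on $k$ or $u$.
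\begin{enumerate}
\item[(a)] If $z\in A_{k+1}$, $w\in A_1\cup\dots\cup A_{k+1}$ and $\beta(z,w)\ge R_1$, then
$$\mathbb E\,D(\tilde u(z),\tilde u(w))\ge D(u(z),u(w))+c_1.$$
\item[(b)] If $z\in A_k$ and $w\in\B$, then with probability at least $\frac12$,
$$\max_j\rho(\tilde u_j(z),\tilde u_j(w))\ge c_2e^{-2\tau(z)}\beta_1(z,w).$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) The $j$-th term of $D(u(z),u(w))$ is
$$\log|u_j(z)+\overline{u_j(w)}|^2-\log(4W_j(z)W_j(w)).$$
Expand it to second order in $h$. Since $\mathbb E\xi=\mathbb E\xi^2=0$ and $|u_j(z)+\overline{u_j(w)}|\ge W_j(z)+W_j(w)$, the expected increase of $D$ is at least
$$\frac14\sum_{\zeta,i,j}\Big(\frac{|h_{\zeta,i,j}(z)|}{W_j(z)}-\frac{|h_{\zeta,i,j}(w)|}{W_j(w)}\Big)^2-C\ep^3.$$
Keep one term with $\delta(z,\zeta)\le2r_k$, $i=0$ and $|\gamma_{\zeta,0,j}|=\theta$. Its first fraction is at least $c\ep$. Its second fraction is at most $C\ep e^{-\delta(w,\zeta)/3r_k}$. Because $\cosh\beta(z,w)\le\delta(z,w)^2/r_{k+1}^2$, the second is less than half the first if $R_1$ is large. This proves (a) with $c_1=c\ep^2$.

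(b) Write $\tau=\tau(z)$, and choose $\zeta$ with $\delta(z,\zeta)\le(\tau+1)r_k$. In the coordinates $t$ attached to $\zeta$ we have $|t_1(z)|\le C\tau^2$ and $|t_i(z)|\le C\tau$ for $i\ge2$. As $1-|z|^2\ge r_k^2$, the $t$-ball of radius $c/\tau$ about $z$ lies in $\B$. The Schwarz lemma gives $|t(z)-t(w)|\ge c\beta_1(z,w)/\tau$.

Let $H=\max_{0\le i\le n}|\phi_{\zeta,i}(z)-\phi_{\zeta,i}(w)|$. From $\phi_{\zeta,i}=t_i\phi_{\zeta,0}$ we get
$$|\phi_{\zeta,0}(w)|\,|t(z)-t(w)|\le C\tau^2H.$$
One of $H$ and $|\phi_{\zeta,0}(w)|$ is at least $\frac12|\phi_{\zeta,0}(z)|\ge ce^{-\tau}$. In either case $H\ge ce^{-2\tau}\beta_1(z,w)$.

Choose $i$ attaining $H$, and $j$ with $|\gamma_{\zeta,i,j}|=\theta$. Whatever the other phases are, one of the two values $\pm\xi_{\zeta,i}$ gives
$$|\tilde u_j(z)-\tilde u_j(w)|\ge\ep\theta W_j(\zeta)H\ge c\ep H\re\tilde u_j(z).$$
Now use $\rho(a,b)\ge\frac13\min\{1,|a-b|/\re a\}$ for $a,b\in\mathbb H$.
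\end{proof}

We also need a stability estimate. Let $u,u':\B\to\mathbb H$ be holomorphic. Suppose that $|u-u'|\le\nu\re u$ within distance $2$ of $z$ and of $w$, where $\nu\le\frac12$. Then
\begin{equation}\label{stab}
|\rho(u(z),u(w))-\rho(u'(z),u'(w))|\le C\nu\,\beta_1(z,w).
\end{equation}
For $\beta(z,w)\ge1$ this is the triangle inequality. Otherwise, use $\sinh\rho(a,b)=|a-b|/(2\sqrt{\re a\re b})$, Harnack's inequality for $\re u$, and the Schwarz lemma for $u-u'$.

\begin{proof}[Proof of Theorem \ref{emb}]
Let $\mathbf u^{(k)}:\overline\B\to\mathbb H^{2mN}$ consist of $N$ blocks, each constructed as in Corollary \ref{slow}. Let $F$ be the Cayley transform of the limit. It satisfies (\ref{osc}) for every choice of phases. Put
$$\Delta_k(z,w)=N^{-1}D(\mathbf u^{(k)}(z),\mathbf u^{(k)}(w)),\qquad0\le k\le\infty.$$
By (\ref{size}), $|\Delta_k-\Delta_{k-1}|\le C$. We fix $\ep$, then $q$, then $k_0$. The integer $N$ is chosen last, and no constant below depends on $N$ or $k$.

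\medskip\noindent\emph{Step 1: distant pairs.} Partition the layers $A_l$ into cells of $\beta$-diameter at most one, so that each ball of radius one meets a bounded number of cells. For cells $a,b$ in $A_1\cup\dots\cup A_{k+1}$, put
$$X_k(a,b)=\sup_{z\in a,\,w\in b}\exp\big(\beta(z,w)-\Gamma\Delta_k(z,w)\big)$$
if at least one of them lies in $A_{k+1}$, and put $X_k(a,b)=0$ otherwise. We shall keep $\|X_k\|$ bounded for a suitable $\Gamma$. Call $(a,b)$ distant if one cell lies in $A_{k+1}$ and the distance between them is at least $R_1$. For a distant pair, consider the condition
\begin{equation}\label{far}
\Delta_k-\Delta_{k-1}\ge c_1/2\quad\text{on }a\times b.
\end{equation}

For a cell $a\subset A_{k+1}$, let $x_a\in\Sp$ be the direction of one of its points. For $z\in a$ put $z'=(1-r_k^2)x_a$, and let $a'\subset A_k$ be the cell containing this point. On the other cells put $z'=z$ and $a'=a$. Then $\beta(z,z')\le C_q$. If $z\in a\subset A_{k+1}$, both $z$ and $z'$ are within $\delta$-distance $Cr_k$ of $x_a$. Hence (\ref{a2}) gives
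$$\Delta_{k-1}(z,w)\ge\Delta_{k-1}(z',w')-C/q\ge\Delta_{k-1}(z',w')-c_1/4$$
for large $q$.

The map $a\mapsto a'$ has bounded multiplicity, so the matrix $X'(a,b)=X_{k-1}(a',b')$ has norm at most $C_q\|X_{k-1}\|$. Let $X''$ be its restriction to the distant pairs at which (\ref{far}) fails. The entries of $X_k$ at pairs that are not distant form a matrix of norm at most $C_q$, since $\Delta_k\ge0$. Thus, with $C_q$ independent of $\Gamma$,
\begin{equation}\label{rec}
\|X_k\|\le C_qe^{-\Gamma c_1/4}\|X_{k-1}\|+C_qe^{C\Gamma}\|X''\|+C_q.
\end{equation}
Fix $\Gamma$ so that the first coefficient is at most $\frac12$, and put $M=\max\{\|X_0\|,2C_q+2\}$. The bound $\|X_k\|\le M$ propagates as long as the middle term of (\ref{rec}) is at most one.

Suppose that this bound holds for all $k$. If $z\in A_{k+1}$ and $|w|\le|z|$, then (\ref{size}) gives
$$4m\max_j\rho(f_j(z),f_j(w))\ge\Delta_\infty(z,w)\ge\Delta_k(z,w)-C\ge\frac{\beta(z,w)-\log M}\Gamma-C.$$
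This proves (\ref{lip}) for $\beta(z,w)\ge R_0$, where $R_0$ is now fixed.

\medskip\noindent\emph{Step 2: close pairs.} For a cell $a\subset A_k$, consider the condition
\begin{equation}\label{near}
\max_j\rho(\mathbf u_j^{(k)}(z),\mathbf u_j^{(k)}(w))\ge\tfrac12c_2e^{-2\tau(z)}\beta_1(z,w)\qquad(z\in a,\ \beta(z,w)\le R_0).
\end{equation}
Suppose that $|w|\le|z|$. By (\ref{size}) and (\ref{stab}), all later stages together change the left side by at most $Ce^{-cq\tau(z)}\beta_1(z,w)$. Since $\tau(z)\ge1$, this is at most half the right side when $q$ is large. This requirement on $q$ does not involve $R_0$. Hence, if (\ref{near}) holds for every cell at the corresponding stage, then (\ref{lip}) holds for $\beta(z,w)\le R_0$.

\medskip\noindent\emph{Step 3: choice of the phases.} Suppose that $\mathbf u^{(k-1)}$ has been chosen with $\|X_{k-1}\|\le M$. Take all phases at stage $k$ independent and uniform on the fourth roots of unity. We claim that each condition (\ref{far}) or (\ref{near}), strengthened by replacing $\frac12$ with $\frac34$, fails with probability $O(1/N)$, uniformly in the cells and in $\mathbf u^{(k-1)}$.

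The function $\Delta_k-\Delta_{k-1}$ is an average of $N$ independent functions. They are uniformly bounded, and uniformly Lipschitz by the Schwarz lemma. On a distant pair their means are at least $c_1$, by Lemma \ref{random}(a). Chebyshev's inequality on a net of bounded cardinality in $a\times b$ proves the claim for (\ref{far}).

For (\ref{near}), move a point of $a$ to the origin by an automorphism. By normal families, the quotients $\rho(u(z),u(w))/\beta_1(z,w)$, for all holomorphic $u:\B\to\mathbb H$, are uniformly equicontinuous in $z$, $w$ and the direction of $z-w$ on the set in question. It is therefore enough to have the inequality of Lemma \ref{random}(b), in at least one block, at each point of a net of bounded cardinality. At each such point the probability of failure is at most $2^{-N}$. This proves the claim.

Regard all phases attached to one center $\zeta$ as a single variable. Let $U_a$ consist of the centers within $\delta$-distance $Rr_k$ of the $(R_0+2)$-neighborhood of $a$ in the metric $\beta$. By (\ref{size}) and (\ref{p3}), changing the other variables alters each $\mathbf u_j^{(k)}$ on this neighborhood by at most $Ce^{-R/4}\re\mathbf u_j^{(k)}$. By (\ref{stab}), we can fix $R$ so that each strengthened condition implies the original one after any such change.

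If $\zeta\in U_a$, then $a$ is at bounded $\beta$-distance from $(1-r_k^2)\zeta$. So the sets $U_a$ satisfy the hypothesis of Lemma \ref{select} with a fixed $L$.

For a distant pair, let $B_{ab}$ be the event that (\ref{far}) fails for some values of the variables outside $U_a\cup U_b$. For $a\subset A_k$, define $B_{aa}$ from (\ref{near}) in the same way. Let all other events be empty. These events depend only on the indicated variables, and they have probability $O(1/N)$.

Apply Lemma \ref{select} to $X'+\mathrm{Id}$, whose norm is at most $C_qM+1$. For large $N$, independent of $k$, the resulting matrix has norm less than one, and the middle term of (\ref{rec}) is at most one. The first fact shows that no $B_{aa}$ occurs, so (\ref{near}) holds. The second gives $\|X_k\|\le M$. This completes the induction.
\end{proof}

\section{Essential normality of the quotient module}

Adjoining the coordinate functions of $\B$ to $F$ preserves (\ref{lip}) and (\ref{osc}). We may thus assume that $f_j(z)=z_j$ for $j\le n$. Let
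$$G=(g_1,\dots,g_d)=(F,\dots,F):\B\to\D^d$$
consist of $\ell$ copies of $F$. As in \cite{GWZ}, repeating the coordinates raises the exponent of the kernel. By (\ref{lip}), $V=G(\B)$ is a closed submanifold of $\D^d$.

Let $\M$ consist of the functions vanishing on $V$. Then $\N=\M^\perp$ is spanned by the vectors $e_z=k_{G(z)}$. Put $t=\ell(\alpha+2)\ge\ell$. The kernel of $\mathcal A_\alpha(\D^d)$ pulls back to
$$K(z,w)=\prod_{j=1}^{d_0}\big(1-f_j(z)\overline{f_j(w)}\big)^{-t}.$$
Write $D_F(z,w)=D(F(z),F(w))$ and $d\nu=t^n(1-|z|^2)^{-n-1}dV$, where $dV$ is Lebesgue measure. Then $|\langle e_w,e_z\rangle|=e^{-tD_F(z,w)/2}$. By (\ref{lip}), $D_F\ge c\min\{\beta,\beta^2\}$. Hence, for all large $t$,
\begin{equation}\label{schur}
\sup_z\int_\B e^{-tD_F(z,w)/4}\,d\nu(w)\le C,
\end{equation}
with $C$ depending only on $F$.

Let $\mathcal H$ be the closed subspace of $L^2(\nu)$ consisting of the functions $h(z)K(z,z)^{-1/2}$ with $h$ holomorphic. Define $Uf(z)=\langle f,e_z\rangle$ for $f\in\N$.

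\begin{lem}\label{gap}
If $\ell$ is large, then for every $\alpha\ge-1$ the map $U$ is a bounded isomorphism of $\N$ onto $\mathcal H$, and $US_j=g_jU$.
\end{lem}
\begin{proof}
By (\ref{schur}), the integral operator $A$ with kernel $\langle e_w,e_z\rangle$ is bounded on $L^2(\nu)$. Hence $U$ is bounded and $A=UU^*$. Clearly $U$ is injective, takes values in $\mathcal H$, and intertwines $S_j$ with $g_j$. It remains to bound $A$ below on $\mathcal H$. We use the Gaussian approximation familiar from Bergman kernel asymptotics \cite{BBS}.

Let $\psi(w)=h(w)K(w,w)^{-1/2}$ belong to $\mathcal H$. The function $\psi_z(w)=h(w)K(z,z)^{1/2}/K(w,z)$ is holomorphic, and
$$\psi_z(z)=\psi(z),\qquad|\psi_z(w)|=|\psi(w)|e^{tD_F(z,w)/2},\qquad A\psi(z)=\int\psi_z(w)e^{-tD_F(z,w)}\,d\nu(w).$$
Let $y$ be the image of $w$ under the involutive automorphism exchanging $z$ and $0$. By Cauchy's estimates and (\ref{lip}),
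$$D_F(z,w)=Q_z(y)+O(|y|^3)$$
near $y=0$, where $Q_z$ is a Hermitian form comparable to $|y|^2$. Both statements are uniform in $z$.

The measure $e^{-tQ_z(y)}d\nu$ on $\{|y|<t^{-2/5}\}$ is invariant under $y\mapsto e^{is}y$, and its total mass $m(z)$ is at least some $c>0$ independent of $z$ and of large $t$. Its integral against $\psi_z$ is $m(z)\psi(z)$. On this set $t|D_F-Q_z|\le Ct^{-1/5}$, and off this set $tD_F\ge ct^{1/5}$. Therefore
$$|A\psi(z)-m(z)\psi(z)|\le Ct^{-1/5}\int|\psi(w)|e^{-tD_F(z,w)/4}\,d\nu(w).$$
By (\ref{schur}), $\langle A\psi,\psi\rangle\ge(c-Ct^{-1/5})\|\psi\|^2$, which proves the lemma.
\end{proof}

Fix such an $\ell$. Essential normality is not preserved by similarity, so we must control the polar decomposition of $U$. The use of a spectral gap and double commutators for this purpose follows Douglas and Wang \cite{DW} and Wang and Xia \cite{WX}.

For $a>0$, let $\mathcal J_a$ be the ideal of operators with $s_k(T)=O((\log k)^{-a})$. It is a Banach ideal for the norm $\sup_k k^{-1}\log^a(k+1)\sum_{l\le k}s_l(T)$, and $\mathcal J_{1/2}\mathcal J_{1/2}\subset\mathcal J_1$.

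\begin{prop}\label{comm}
For all $i,j$ we have $[S_i^*,S_j]\in\mathcal J_1$.
\end{prop}
\begin{proof}
Let $g,g'$ be any of the multiplication operators $g_j,\bar g_j$ on $L^2(\nu)$. Applying (\ref{osc}) along a geodesic gives
$$|g(z)-g(w)|\le C(1+\beta(z,w))^2(1+\beta(0,z))^{-1/2}.$$
The kernels of $[g,A]$ and $[g',[g,A]]$ are therefore bounded by $C(1+\beta(0,z))^{-a}e^{-tD_F(z,w)/4}$, with $a=\frac12$ and $a=1$ respectively.

Split such a kernel according to whether $\beta(0,z)\le R$. The inner part has Hilbert--Schmidt norm at most $Ce^{nR}$, and the outer part has norm at most $CR^{-a}$. So the $k$-th singular value is at most $Ce^{nR}k^{-1/2}+CR^{-a}$. Taking $R=(\log k)/(4n)$, we obtain
\begin{equation}\label{two}
[g,A]\in\mathcal J_{1/2},\qquad[g',[g,A]]\in\mathcal J_1.
\end{equation}

By Lemma \ref{gap}, the spectrum of $A$ lies in $\{0\}\cup[c,C]$. Let $P$ be the projection onto $\mathcal H$. Let $B$ equal $A^{-1/2}$ on $\mathcal H$ and zero on $\mathcal H^\perp$. The operators $P$, $A^{1/2}$ and $B$ are contour integrals of the resolvent of $A$. The resolvent identity shows that they also satisfy (\ref{two}).

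The operator $J=BU$ is unitary from $\N$ onto $\mathcal H$, and
$$JS_jJ^*=Bg_jA^{1/2}=T_j+E_j,\qquad T_j=Pg_jP=g_jP,\qquad E_j=B[g_j,A^{1/2}]P.$$
Here $E_j=PE_jP\in\mathcal J_{1/2}$, and $[g,E_j]\in\mathcal J_1$ by the Leibniz rule. It follows that
$$[T_i^*,T_j]=Pg_j(1-P)\bar g_iP,\qquad[T_i^*,E_j]=P[\bar g_i,E_j]P,\qquad[E_i^*,E_j]$$
all lie in $\mathcal J_1$. So does $[E_i^*,T_j]=[T_j^*,E_i]^*$. Adding the four terms proves the proposition.
\end{proof}

\section{K-homology of the quotient module}

By Lemma \ref{gap}, $(S_1,\dots,S_d)$ is similar to multiplication by $(g_1,\dots,g_d)$ on the Bergman space $A^2_\varphi$ of $\B$ with weight $e^{-\varphi}$, where
$$\varphi(z)=\log K(z,z)+(n+1)\log(1-|z|^2).$$
By (\ref{lip}), $F^*\omega$ dominates a multiple of the invariant metric of $\B$. We take $\ell$ large enough that $\varphi$ is plurisubharmonic.

\begin{lem}\label{koszul}
For $a\in\B$, the Koszul complex of $(z_1-a_1,\dots,z_n-a_n)$ on $A^2_\varphi$ is exact except at the last term. There the cokernel is one-dimensional and is detected by evaluation at $a$. For $|a|>1$ the complex is exact.
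\end{lem}
\begin{proof}
We recall the standard localization argument; compare \cite[Chapter 8]{EP}. Let $\mathcal D^\bullet$ be the complex of $(0,\bullet)$-forms $u$ with $u,\bar\partial u\in L^2(e^{-\varphi})$. Define $\mathcal D^\bullet_{\rm loc}$ in the same way with $L^2_{\rm loc}$. By H\"ormander's theorems \cite[Chapter IV]{Ho}, the $\bar\partial$-equation is solvable in every positive degree in both complexes. So they resolve $A^2_\varphi$ and $\mathcal O(\B)$ respectively. Their terms are modules over $C^\infty(\overline\B)$.

Choose $\chi\in C_c^\infty(\B)$ equal to one near $a$. It annihilates each term of $\mathcal D^\bullet_{\rm loc}/\mathcal D^\bullet$, and $1-\chi=\sum_i(z_i-a_i)b_i$ with $b_i\in C^\infty(\overline\B)$. Hence the Koszul complex of each such term is exact. It follows that $A^2_\varphi\to\mathcal O(\B)$ induces an isomorphism on Koszul homology, and the assertion is classical for $\mathcal O(\B)$.

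If $|a|>1$, the invertible multiplier $1-\langle z,a\rangle/|a|^2$ is a linear combination of the $z_i-a_i$. This gives exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In view of Proposition \ref{comm}, it remains to show that $Z(\M)\subset V$. A point $\lambda\in Z(\M)$ gives a nonzero bounded functional $\Phi$ on $A^2_\varphi$ with $\Phi(g_jh)=\lambda_j\Phi(h)$. Put $a=(\lambda_1,\dots,\lambda_n)$. If $|a|\ge1$, the functions $(\langle z,a\rangle/|a|^2)^kh$ tend to zero in norm, and $\Phi$ takes the value $\Phi(h)$ on each of them. This would force $\Phi=0$. Thus $a\in\B$. By Lemma \ref{koszul}, $\Phi$ is a multiple of evaluation at $a$, and so $\lambda=G(a)$.
\end{proof}

\begin{thm}
Let $\N$ be the quotient module of Theorem \ref{B}. The projection $\pi$ onto the first $n$ coordinates maps $\sigma_e(\N)$ onto $S^{2n-1}$, and $\pi_*e_\N$ generates $K_1(S^{2n-1})\cong\mathbb Z$. In particular, the extension (\ref{ext}) does not split.
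\end{thm}
\begin{proof}
By Lemma \ref{koszul}, the tuple $(S_1-a_1,\dots,S_n-a_n)$ is Fredholm of index $\pm1$ for $|a|<1$, and invertible for $|a|>1$. Since the index is locally constant, the essential spectrum of $(S_1,\dots,S_n)$ is the whole sphere. This tuple defines the class $\pi_*e_\N$. The Koszul complex of the coordinate functions represents a generator of $K^1(S^{2n-1})$, and its pairing with $\pi_*e_\N$ is the Fredholm index of the tuple, up to sign \cite{BDF,Cu}. Hence $\pi_*e_\N$ is a generator.
\end{proof}

\begin{rem}
Let $n\ge2$. Every map from a one-dimensional complex to $S^{2n-1}$ is null-homotopic, so $e_\N$ is not the image of a class on the boundary of a distinguished curve.

Moreover, $V$ is not algebraic. Otherwise the functions $g_j$ would continue holomorphically across an open part of $\Sp$. Since $G$ is proper, one of them would have modulus one on an open part of $\Sp$, and would therefore be a unimodular constant, which is impossible. Thus Theorem \ref{B} does not contradict the suggestion of Wang and Zhao for polynomial ideals. It shows that the extension of Theorem \ref{WZ} to all submodules needs a quantitative hypothesis such as that of Theorem \ref{A}(1).
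\end{rem}

\end{document}
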